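# Brownian motion in an inverse-square Poisson potential: Fréchet limit, exact lower envelope and localisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Brownian motion in an attenuated or renormalized inverse-square Poisson potential, for all couplings up to and including the critical one. We prove an almost sure variational formula for the logarithm of the partition function, with a power-saving error. It yields a Fréchet limit law and an exact integral test for the lower envelope. This answers a question of Chen and Rosiński and proves two conjectures of Nelson and dos Santos. We also determine the behaviour of the Gibbs measure: the path travels at constant speed to a small cluster of Poisson points, and its endpoint is distributed according to the ground state of that cluster. One cluster suffices in probability, and two suffice almost surely.

## 1. Introduction

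### 1.1 The model

Let $d\ge3$, and let $\mathcal P$ be a Poisson process of unit intensity in $\mathbb R^d$, with law $\mathbf P$. Write $B_R=B(0,R)$. Fix
$$h=\frac{(d-2)^2}{8},\qquad \theta\in(0,h/2],\qquad k=\lfloor h/\theta\rfloor\ge2 .$$
Put $V^{(1)}(x)=\sum_{y\in\mathcal P}|x-y|^{-2}1_{\{|x-y|\le1\}}$. We consider any measurable random potential $V$ such that
$$\sup_{R\ge1}\;R^{-1/k}\sup_{B_R\setminus\mathcal P}|V-V^{(1)}|<\infty\qquad\text{a.s.}\tag{H}$$

This includes all the attenuated potentials $\sum_y\mathfrak K(x-y)$ of [NS, Definition 1.1]. For $d=3$ it includes the renormalized potential $\overline V(x)=\int|x-y|^{-2}[\mathcal P(\mathrm dy)-\mathrm dy]$ of [CK]. Indeed, by [NS, Lemma 5.5], the inner supremum in (H) is then finite and $o(\log R)$. If $V$ satisfies (H), so does $|V|$.

Let $W$ be a Brownian motion started at $0$, and put $q=\theta V$. Define
$$Z_t(E)=\mathbb E_0\Big[e^{\int_0^tq(W_s)\,\mathrm ds};E\Big],\qquad Z_t=\mathbb E_0\Big[e^{\int_0^tq(W_s)\,\mathrm ds}\Big],\qquad Q_t(E)=\frac{Z_t(E)}{Z_t}.$$
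We use the notation
$$u_t=t^{\frac1{k-1}},\quad L_t=t^{\frac k{k-1}},\quad a_t=t^{\frac{k+1}{k-1}},\quad \alpha=\frac{d(k-1)}2,\quad \kappa=\frac1{dk^2},\quad \varepsilon_t=t^{-\kappa}.$$

### 1.2 Previously known results

Chen and Rosiński [CR] studied $\overline V$ in $d=3$. They showed that $Z_t$ is finite for $\theta<1/16$ and infinite for $\theta>1/16$. They identified the scale $a_t$ and left open whether $a_t^{-1}\log Z_t$ has a limit law.

The best results I know of are due to Nelson and dos Santos [NS]. For attenuated and renormalized potentials and all $\theta\le h/2$, they proved that $Z_t$ is finite and that $a_t^{-1}\log Z_t$ is tight in $(0,\infty)$. They also proved an integral test for the upper limit, and the bounds
$$\liminf_{t\to\infty}\;a_t^{-1}(\log\log t)^{1/\alpha}\log Z_t\in[C_{\inf},C^{\inf}]\quad\text{a.s.}\tag{1.1}$$
with non-matching constants $0<C_{\inf}<C^{\inf}<\infty$. (The preprint [CR] states the value $0$ for this lower limit; Theorem 3 below confirms (1.1).)

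In [NS, §1.2] they conjectured that $a_t^{-1}\log Z_t$ converges in law to a non-degenerate limit, and that the lower limit in (1.1) is deterministic. Neither paper proves a limit theorem for $Q_t$.

### 1.3 New results

Let $\mathcal X$ be the space of $(k+1)$-point subsets of $\mathbb R^d$, with the measure $\mu=\frac1{(k+1)!}\mathrm dy_0\cdots\mathrm dy_k$. For a finite set $F$ put $U_F=\theta\sum_{y\in F}|\cdot-y|^{-2}$.

For $C\in\mathcal X$, let $x_C$ be its barycentre, and let $\lambda_C$ be the top of the spectrum of $\frac12\Delta+U_C$ in $L^2(\mathbb R^d)$. By Lemma 2, $\lambda_C$ is a positive simple eigenvalue, with an integrable eigenfunction $\varphi_C\ge0$, normalised by $\|\varphi_C\|_2=1$. Define
$$v_C=\sqrt{2\lambda_C},\qquad \Psi_t(C)=t\lambda_C-v_C|x_C| .$$
A *cluster* is a set $C\in\mathcal X$ contained in $\mathcal P$. Let $M_t$ be the supremum of $\Psi_t$ over all clusters.

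The following two constants lie in $(0,\infty)$ and depend only on $d$ and $\theta$:
$$c_*=\frac{\operatorname{Leb}\{(z_1,\dots,z_k)\in\mathbb R^{kd}:\ v_{\{0,z_1,\dots,z_k\}}>1\}}{(k+1)!},$$
$$A=c_*\,\frac{k}{k-1}\,\frac{|B_1|}{2^{\alpha+d}}\,\frac{d!\,\Gamma(\alpha+1)}{\Gamma(\alpha+d+1)} .$$

**Theorem 1 (variational formula).** Almost surely, $Z_t<\infty$ for all $t$, and
$$\log Z_t=M_t+o(\varepsilon_ta_t)\qquad(t\to\infty).$$

**Theorem 2 (limit law).** For every $y>0$,
$$\lim_{t\to\infty}\mathbf P(\log Z_t\le y\,a_t)=\exp(-Ay^{-\alpha}).$$
Moreover, $(a_t^{-1}\log Z_{st})_{s>0}$ converges in law, locally uniformly in $s$, to $(\sup_{C\in\Pi}\Psi_s(C))_{s>0}$. Here $\Pi$ is a Poisson process on $\mathcal X$ with intensity $\mu$.

**Theorem 3 (lower envelope).** Let $g:[1,\infty)\to[1,\infty)$ be nondecreasing. The event
$$\big\{\log Z_t\le a_t\,(A/g(t))^{1/\alpha}\text{ for arbitrarily large }t\big\}$$
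has probability $0$ if $\int_1^\infty g(t)e^{-g(t)}\frac{\mathrm dt}t<\infty$, and probability $1$ otherwise. In particular,
$$\liminf_{t\to\infty}\;a_t^{-1}(\log\log t)^{1/\alpha}\log Z_t=A^{1/\alpha}\quad\text{a.s.}$$

Let $C_t$ be a cluster maximising $\Psi_t$; one exists a.s. for all large $t$. Let $\mathcal O_t$ be the set of clusters with $\Psi_t(C)\ge M_t-\varepsilon_ta_t$. Put
$$\Gamma_C(s)=x_C\min\{1,sv_C/|x_C|\},\qquad \pi_C(\mathrm dz)=\frac{\varphi_C(z)}{\|\varphi_C\|_1}\,\mathrm dz,$$
$$\Theta_tC=\{x_C/L_t+u_t(y-x_C):y\in C\}.$$
Thus $\Gamma_C$ is the path that moves to $x_C$ at speed $v_C$ and then stops.

**Theorem 4 (localisation).**

(a) Almost surely $\#\mathcal O_t\in\{1,2\}$ for all large $t$. Moreover $\mathbf P(\#\mathcal O_t=1)\to1$.

(b) Almost surely,
$$Q_t\Big(\min_{C\in\mathcal O_t}\ \sup_{s\le t}|W_s-\Gamma_C(s)|\le \varepsilon_t^{1/7}L_t\Big)\to1 .$$

(c) Almost surely there are weights $m_t(C)\ge0$, summing to one, such that
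$$\Big\|Q_t(W_t\in\cdot)-\sum_{C\in\mathcal O_t}m_t(C)\,\pi_C\Big\|_{TV}\to0 .$$
On the other hand, almost surely $Q_t(|W_t-x_{C_t}|<1)\le\frac12$ for arbitrarily large $t$.

(d) The law of $\Theta_tC_t$ converges in total variation to $1_{\{\Psi_1>0\}}\exp(-A\Psi_1^{-\alpha})\,\mu$. Twice the fraction of time spent travelling, $2|x_{C_t}|/(tv_{C_t})$, converges in law to $\mathrm{Beta}(d,\alpha+1)$.

The use of a penalised maximum, and the "two cities" form of Theorem 4, are modelled on the lattice results for Pareto potentials in [HMS, KLMS]. Theorem 3 has the form of the Robbins–Siegmund test for i.i.d. maxima (see [Kl]).

The main step is to find the exact cost of travelling through the singular potential. We do this with Davies' method [D], using an exponential weight that is constant near every cluster of small diameter. A spectral gap that is uniform over all cluster shapes then gives the endpoint profile.

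Throughout, $K$ and $c$ denote positive constants that depend only on $d,\theta$ and may change from line to line. Functions are real-valued, and $\|\cdot\|$ is the $L^2$ norm.

## 2. The operator of a single cluster

Write $\mathcal E_U(f)=\int(Uf^2-\frac12|\nabla f|^2)$ and $\mathcal E_F=\mathcal E_{U_F}$. We use two elementary identities, for bounded Lipschitz functions $\psi$ and $\chi_i$ with $\sum\chi_i^2=1$. The first is the IMS formula.
$$\mathcal E_U(f)=\sum_i\mathcal E_U(\chi_if)+\tfrac12\sum_i\|f\nabla\chi_i\|^2,\tag{2.1}$$
$$\mathcal E_U(f,\psi^2f)=\mathcal E_U(\psi f)+\tfrac12\|f\nabla\psi\|^2.\tag{2.2}$$

Hardy's inequality states that $h\int f^2|x|^{-2}\le\frac12\|\nabla f\|^2$, and the constant $h$ is sharp. Averaging over the poles gives
$$\mathcal E_F\le0\qquad\text{if }\#F\le k.\tag{2.3}$$
Fix $p\in(2,\frac{2d}{d-2})$. Brezis and Vázquez [BV, §4] proved that $\frac12\|\nabla f\|^2-h\int f^2|x|^{-2}\ge c_\rho\|f\|_p^2$ on $H_0^1(B_\rho)$, with $c_\rho>0$. Applying this in the balls $B(y,2\rho)$ and averaging gives
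$$\mathcal E_F(f)\le-c_{2\rho}\|f\|_p^2\qquad\text{if }\#F=k,\ F\subset B_\rho,\ f\in H^1_0(B_\rho).\tag{2.4}$$

Suppose that $U$ is bounded below on an open set $D$, and that $\int Uf^2\le\frac14\|\nabla f\|^2+\mathrm{const}\cdot\|f\|^2$ on $H_0^1(D)$. Then $\mathcal E_U$ is a closed form on $H_0^1(D)$. Its semigroup is given by the Feynman–Kac formula with killing outside $D$, by monotone convergence from $U\wedge n$. Since $2\theta\le h$, (2.1) and Hardy's inequality show that this applies to each $U_C$.

The first lemma is a version of Agmon's estimate [Ag].

**Lemma 1.** Let $\phi$ be a unit eigenfunction of such a form, with eigenvalue $\lambda$. Suppose that $\mathcal E_U(f)\le(\lambda-\rho^{-2})\|f\|^2$ for all $f\in H_0^1(D)$ vanishing on $B(z,\rho)$. Then $\|e^{|\cdot-z|/\rho}\phi\|\le K$.

*Proof.* Let $\psi=(e^{\min(|\cdot-z|/\rho,\,n)}-e)_+$. By (2.2) and the hypothesis,
$$\rho^{-2}\|\psi\phi\|^2\le\tfrac12\|\phi\nabla\psi\|^2\le\tfrac12\rho^{-2}(\|\psi\phi\|+e)^2 .$$
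Hence $\|\psi\phi\|\le e/(\sqrt2-1)$. Let $n\to\infty$. ∎

**Lemma 2.** The following hold uniformly in $C\in\mathcal X$.

(a) $c\le v_C\operatorname{diam}C\le K$.

(b) $\lambda_C$ is a simple eigenvalue with a unit eigenfunction $\varphi_C\ge0$. There is $c_0>0$ such that
$$\mathcal E_C(f)\le(\lambda_C-\gamma)\|f\|^2+\gamma\langle f,\varphi_C\rangle^2\qquad\text{for }0\le\gamma\le c_0\lambda_C .$$

(c) $\|\varphi_C\|_1\ge c\,v_C^{-d/2}$ and $\|e^{cv_C|\cdot-x_C|}\varphi_C\|\le K$.

Part (a) is essentially contained in [BDE] and [NS, §2].

*Proof.* (a) Choose $y_1,y_2\in C$ at distance $\operatorname{diam}C$. Take $\chi_1^2+\chi_2^2=1$ with $\chi_i=0$ on $B(y_i,\frac13\operatorname{diam}C)$ and $|\nabla\chi_i|\le K/\operatorname{diam}C$. By (2.1),
$$\mathcal E_C(f)\le\sum_{i=1,2}\mathcal E_{C\setminus\{y_i\}}(\chi_if)+K(\operatorname{diam}C)^{-2}\|f\|^2 .\tag{2.5}$$
The upper bound follows from (2.3).

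Since $(k+1)\theta>h$ and Hardy's constant is sharp, there are $s>0$ and a unit $f\in H^1$ such that
$$(k+1)\theta\int f^2(|x|+s)^{-2}>\tfrac12\|\nabla f\|^2 .$$
Hence $\lambda_C\ge c$ whenever $\operatorname{diam}C=s$. The scaling relation $\lambda_{aC}=a^{-2}\lambda_C$ gives the lower bound.

(b) We may assume $x_C=0$ and $\lambda_C=1$, so that $c\le\operatorname{diam}C\le K$. We claim that there are constants $\rho,c_1>0$ such that
$$\|f\|=1,\quad \mathcal E_C(f)\ge\tfrac34\quad\Longrightarrow\quad\|f\|_{L^1(B_{2\rho})}\ge c_1 .\tag{2.6}$$

Take $\chi^2+\tilde\chi^2=1$, with $\chi=1$ on $B_\rho$, $\chi$ supported in $B_{2\rho}$, and gradients at most $K/\rho$. For large $\rho$ we have $U_C\le K\rho^{-2}$ outside $B_\rho$. So (2.1) gives $\mathcal E_C(\chi f)\ge\frac34-K\rho^{-2}\ge\frac12$ for a large fixed $\rho$. Since $\lambda_C=1$, it follows that $\|\chi f\|^2\ge\frac12$. Applying (2.5) and (2.4) to $\chi f$ gives $\|\chi f\|_p\le K$. Interpolating the $L^2$ norm between $L^1$ and $L^p$ proves (2.6).

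Let $H=\frac12\Delta+U_C$ and $c_0\le\frac18$. Suppose that the spectral subspace of $H$ for $[1-c_0,1]$ has dimension at least two. By continuity along a circle of unit vectors, it contains a unit $f$ with $\|f^+\|=\|f^-\|$. The two nonnegative numbers $\|f^\pm\|^2-\mathcal E_C(f^\pm)$ have sum at most $c_0$. Hence (2.6) applies to both $\sqrt2f^+$ and $\sqrt2f^-$. Since $U_C\ge0$,
$$e-e^{1-c_0}\ge\langle|f|,e^H|f|\rangle-\langle f,e^Hf\rangle=4\langle f^+,e^Hf^-\rangle\ge4\langle f^+,e^{\Delta/2}f^-\rangle\ge\frac{2c_1^2e^{-8\rho^2}}{(2\pi)^{d/2}} .$$
This is false for a sufficiently small constant $c_0$. The subspace is therefore one-dimensional, which gives the eigenvalue and the stated inequality. The eigenfunction can be taken nonnegative because $\mathcal E_C(|f|)=\mathcal E_C(f)$.

(c) In the same normalisation, the first bound follows from (2.6). The second follows from Lemma 1, because $U_C\le\frac12$ outside a ball of fixed radius. Now rescale. ∎

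## 3. Extreme values of clusters

### 3.1 Intensity and Poisson approximation

For measurable $S\subset\mathcal X$, let $N(S)$ be the number of clusters in $S$. By the multivariate Mecke formula, $\mathbf EN(S)=\mu(S)$. Ordered $j$-tuples of pairwise disjoint clusters have intensity $\mu^{\otimes j}$.

The change of variables to $(x_C,y_1-y_0,\dots,y_k-y_0)$ has Jacobian one. By scaling, the image of $\mu$ under $C\mapsto(x_C,v_C)$ is
$$\mathrm dx\otimes c_*\,kd\;v^{-kd-1}\,\mathrm dv .\tag{3.1}$$
Lemma 2(a) shows that $0<c_*<\infty$. Since $L_t=u_t^k$, the map $\Theta_t$ preserves $\mu$. It also satisfies $\Psi_{st}(C)=a_t\Psi_s(\Theta_tC)$.

Put $\beta_t(C)=2|x_C|/(tv_C)$, so that $\Psi_t=\frac12tv_C^2(1-\beta_t)$. For $y>0$ and $0<\beta<1$, polar coordinates give
$$\mu(\Psi_t>y,\ \beta_t\in\mathrm d\beta)=c_*kd^2|B_1|\Big(\frac t2\Big)^d\beta^{d-1}\Big(\int_{\sqrt{2y/(t(1-\beta))}}^\infty v^{-2\alpha-1}\,\mathrm dv\Big)\mathrm d\beta .$$
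Evaluating the integral,
$$\mu(\Psi_t>y,\ \beta_t\in\cdot)=A\,(a_t/y)^\alpha\;\mathrm{Beta}(d,\alpha+1)(\cdot).\tag{3.2}$$
In particular $M_t$ is finite, and the supremum is attained when it is positive. We also note that
$$\Psi_t(C)\ge y>0\quad\Longrightarrow\quad v_C\ge\sqrt{2y/t}\ \text{ and }\ |x_C|<tv_C/2 .\tag{3.3}$$

**Lemma 3.** If $w\ge1$, $S\subset\{v_C\ge w\}$ and $\mu(S)<\infty$, then
$$|\mathbf P(N(S)=0)-e^{-\mu(S)}|\le K\mu(S)/w .$$

*Proof.* Every $C\in S$ has diameter at most $K/w$. Average over translates of the tiling of $\mathbb R^d$ by unit cubes. For some translate, the elements of $S$ not contained in a single cube have measure at most $K\mu(S)/w$. We may discard these elements.

Let $N_i$ count the remaining clusters in the $i$-th cube. The $N_i$ are independent, and $m_i=\mathbf EN_i\le Kw^{-kd}$.

Insert a given $C\in S$ into $\mathcal P$. For $1\le j\le k$, the expected number of other clusters in $S$ that meet $C$ and use $j$ points outside $C$ is at most $Kw^{-jd}$. Mecke's formula therefore gives
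$$\mathbf E N_i(N_i-1)\le m_i(m_i+Kw^{-d})\le Km_iw^{-d}.$$
Since $m_i-\mathbf EN_i(N_i-1)\le\mathbf P(N_i\ge1)\le m_i$, we obtain $|\mathbf P(N_i=0)-e^{-m_i}|\le Km_iw^{-d}$. The difference of the two products over $i$ is at most the sum of these errors. ∎

### 3.2 Weak limits

**Proposition 4.** Theorem 2 holds with $M_t$ in place of $\log Z_t$, and Theorem 4(d) holds.

*Proof.* Fix finitely many $s_j,y_j>0$, and let $S=\bigcup_j\{\Psi_{s_jt}>y_ja_t\}$. By invariance under $\Theta_t$, $\mu(S)$ does not depend on $t$. By (3.3), $\inf_Sv_C\to\infty$. Lemma 3 gives convergence of the finite-dimensional distributions, and (3.2) identifies the marginal at $s=1$.

The processes are nondecreasing in $s$. The limit is finite and convex, hence continuous. So the convergence holds in the locally uniform topology.

Now restrict to the event that the maximiser is unique and $M_t>0$. By Mecke's formula, $\Theta_tC_t$ then has a sub-probability density with respect to $\mu$. At a point $C$ with $y=\Psi_1(C)>0$, this density is the probability that every cluster of $\mathcal P\cup\Theta_t^{-1}C$ other than $\Theta_t^{-1}C$ has $\Psi_t<ya_t$.

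A competitor that meets $\Theta_t^{-1}C$ requires a point of $\mathcal P$ within distance $O(1/u_t)$ of it, and this has vanishing probability. By Lemma 3, the density therefore tends to $e^{-Ay^{-\alpha}}$. By (3.2), the limit has total mass one, and under it $\beta_1$ has law $\mathrm{Beta}(d,\alpha+1)$. Scheffé's lemma completes the proof. ∎

### 3.3 The integral test

**Proposition 5.** Theorem 3 holds with $M_t$ in place of $\log Z_t$.

*Proof.* Put $s=\log t$, $G(s)=g(e^s)$ and $\mathcal I(G)=\int^\infty Ge^{-G}\,\mathrm ds$. Let $Y(s)=A(a_t/M_t)^\alpha$, with $Y=\infty$ if $M_t\le0$. We must decide whether $Y(s)\ge G(s)$ for arbitrarily large $s$. Assume first that, for large $s$,
$$\tfrac12\log s\le G(s)\le2\log s.\tag{3.4}$$

Take $s_0$ large, and set $s_{n+1}=s_n+1/\log s_n$, $t_n=e^{s_n}$ and $G_n=G(s_n)$. By monotonicity and (3.4), $\sum e^{-G_n}$ and $\mathcal I(G)$ converge or diverge together. Put
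$$S_n=\{\Psi_{t_n}>a_{t_n}(A/G_n)^{1/\alpha}\},\qquad E_n=\{N(S_n)=0\}=\{Y(s_n)\ge G_n\}.$$
Then $\mu(S_n)=G_n$. Lemma 3 and (3.3) give $\mathbf P(E_n)=e^{-G_n}+O(e^{-cs_n})\sim e^{-G_n}$.

*Convergent case.* Suppose that $Y(s)\ge G(s)$ for some $s\in[s_n,s_{n+1}]$. Since $M_t$ is nondecreasing,
$$Y(s_n)\ge e^{-(\alpha+d)/\log s_n}G_n\ge G_n-2(\alpha+d).$$
By Lemma 3 this has probability at most $Ke^{-G_n}$, and the Borel–Cantelli lemma applies.

*Divergent case.* We estimate $\mathbf P(E_m\cap E_n)$ for $m<n$. Write $\xi=s_n-s_m$.

Suppose first that $\xi\le\log s_m$. Put $y=a_{t_n}(A/G_m)^{1/\alpha}$, and consider the set where $y<\Psi_{t_n}\le ye^\xi$ and $\beta_{t_n}\ge\frac34$. It is contained in $S_n$, and by (3.2) it has measure at least $cG_m\min(\xi,1)$. On this set,
$$\Psi_{t_m}=\Psi_{t_n}\Big(1-\frac{1-e^{-\xi}}{1-\beta_{t_n}}\Big)\le e^{-4\xi}\Psi_{t_n}\le e^{-3\xi}y .$$
Since $\frac{k+1}{k-1}\le3$, the set is disjoint from $S_m$. Lemma 3, applied to $S_m\cup S_n$, gives
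$$\mathbf P(E_m\cap E_n)\le e^{-G_m}\big(e^{-c(n-m)}+s_m^{-c}\big)+Ke^{-cs_m}.$$
There are $O(\log^2s_m)$ such $n$. Their total contribution is thus at most $Ke^{-G_m}$.

Suppose next that $\xi>\log s_m$. Put $\rho=(L_{t_m}L_{t_n})^{1/2}$ and
$$S_m'=S_m\cap\{|x_C|\le\rho\},\qquad S_n'=S_n\cap\{|x_C|>2\rho\}.$$
The counts $N(S_m')$ and $N(S_n')$ depend on disjoint regions of space, so they are independent. By (3.1) and (3.3),
$$\mu(S_m\setminus S_m')\le K(L_{t_m}/\rho)^{2\alpha},\qquad \mu(S_n\setminus S_n')\le K(\rho/L_{t_n})^dG_n^2 .$$
Both bounds are at most $K\xi^2e^{-\xi}$, because $G_n\le4\xi$. Applying Lemma 3 to $S_m'$ and $S_n'$ separately gives
$$\mathbf P(E_m\cap E_n)\le(1+o(1))\,\mathbf P(E_m)\mathbf P(E_n)$$
as $m\to\infty$, uniformly in these $n$.

Apply the Kochen–Stone lemma to $(E_n)_{n\ge n_0}$ and let $n_0\to\infty$. It follows that a.s. infinitely many $E_n$ occur.

*Removing (3.4).* Let $\tilde G=\max(\frac12\log s,\min(G,2\log s))$. If $G(s)\le\frac12\log s$ for arbitrarily large $s$, then $\mathcal I(G)=\mathcal I(\tilde G)=\infty$, since the integrands are eventually nonincreasing. Otherwise $\tilde G=\min(G,2\log s)$ eventually, and the two integrals converge or diverge together.

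In the convergent case we therefore have $Y<\tilde G\le G$ eventually. In the divergent case, $Y\ge\tilde G$ at arbitrarily large times, while $Y<2\log s$ eventually by the convergent case. Hence $Y\ge G$ at arbitrarily large times. ∎

## 4. The cost of travel

In this section $R$ is a large power of $2$, and $\tau_R$ is the exit time from $B_R$. Put
$$r=R^{-1/k+\kappa/2},\qquad \eta=r^{-2}\log^2R .$$
By (H), $|V-V^{(1)}|=o(r^{-2})$ uniformly on $B_R\setminus\mathcal P$. Call a cluster *small* if $|x_C|<2R$ and $\operatorname{diam}C\le r$. Let $B^C$ be the closed unit ball around $x_C$.

**Lemma 6.** Almost surely, the following hold for all large $R$.

1. The points of $\mathcal P\cap B_{3R}$ are at least $2R^{-2}$ apart. Each unit ball centred in $B_{2R}$ contains at most $\log R$ of them.
2. There are at most $\sqrt R$ small clusters. Their barycentres are at distance more than $5$ from each other and from $0$. Each satisfies $\mathcal P\cap B(x_C,5r)=C$.
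3. Every cluster with $|x_C|<2R$ has $v_C\le R^{1/k}\log R$.

*Proof.* By first moments, item 1 fails with probability at most $KR^{-d}+R^dK^{\log R}/\lfloor\log R\rfloor!$.

The expected number of small clusters is at most $KR^dr^{kd}=KR^{1/(2k)}$. So their number exceeds $\sqrt R$ with probability at most $KR^{-1/4}$. Consider the small clusters that have an extra Poisson point within distance $5r$ of the barycentre, or a disjoint small cluster within distance $5$. Their expected number is at most $KR^{1/(2k)}r^d\le KR^{-1/k}$. The assertion about the origin follows from local finiteness of $\mathcal P$, since $r\to0$.

By (3.1), item 3 fails with probability at most $K(\log R)^{-kd}$. All these bounds are summable over powers of $2$. ∎

From now on we work on this almost sure event, with $R$ large. We first need a crude bound for the doubled potential.

**Lemma 7.** For all $t\ge0$ and $f\in H_0^1(B_R)$,
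$$\mathbb E_0\big[e^{2\int_0^tq(W_s)\mathrm ds};\tau_R>t\big]\le e^{tR^5},\qquad \int qf^2\le\tfrac14\|\nabla f\|^2+R^5\|f\|^2 .$$

*Proof.* Choose a smooth $\Phi_0\ge1$ on $(0,\infty)$, equal to $s^{-(d-2)/2}$ for $s\le\frac12$ and to $1$ for $s\ge\frac34$. Put $\Phi(x)=\Phi_0(R^2\operatorname{dist}(x,\mathcal P))$. Then $\Phi(0)=1$ for large $R$.

The function $|x|^{-(d-2)/2}$ is annihilated by $\frac12\Delta+h|x|^{-2}$ away from $0$. Since $2\theta\le h$, Lemma 6(1) gives
$$(\tfrac12\Delta+2q)\Phi\le KR^4(\log R)\,\Phi\le R^5\Phi\qquad\text{on }B_R\setminus\mathcal P .$$
Points are polar, so $e^{\int_0^s(2q(W_u)-R^5)\mathrm du}\Phi(W_s)$, stopped at $\tau_R$, is a nonnegative local supermartingale. This proves the first bound.

For $f\in C_c^\infty(B_R\setminus\mathcal P)$, integration by parts gives $-\int f^2\Delta\Phi/\Phi\le\|\nabla f\|^2$. Such functions are dense in $H_0^1(B_R)$, so the second bound follows. ∎

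Hence, for each open $D\subset B_R$, the form $\mathcal E_q$ on $H^1_0(D)$ defines a self-adjoint operator with compact resolvent. Denote its Feynman–Kac semigroup by $T^D_s$.

**Lemma 8.** There are smooth functions $\chi_0,\chi_C\ge0$, indexed by $0$ and the small clusters, with $\chi_0^2+\sum_C\chi_C^2=1$ and $\operatorname{supp}\chi_C\subset B^C$, such that
$$\mathcal E_q(f)\le\sum_C\mathcal E_C(\chi_Cf)+\eta\|f\|^2\qquad(f\in H_0^1(B_R)).\tag{4.1}$$
If $C$ is small and $B^C\subset B_R$, then the top Dirichlet eigenvalue of $\frac12\Delta+q$ in $B(x_C,1)$ is at least $\lambda_C-\eta$.

*Proof.* Choose $\chi_C$ equal to $1$ on $B(x_C,3r)$ and supported in $B(x_C,4r)$, with all gradients, including that of $\chi_0$, at most $K/r$. By Lemma 6, $q\le U_C+Kr^{-2}\log R$ on $B_R\cap\operatorname{supp}\chi_C$.

To treat $\chi_0f$, take a lattice partition $\sum_j\psi_j^2=1$ with $\operatorname{supp}\psi_j\subset B(z_j,r/4)$ and $\sum_j|\nabla\psi_j|^2\le Kr^{-2}$. If $\psi_j\chi_0f\ne0$, then $F_j=\mathcal P\cap B(z_j,r/2)$ has at most $k$ points. Otherwise $F_j$ would contain a small cluster, and $\chi_0$ would vanish on $B(z_j,r/4)$.

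On $B_R\cap\operatorname{supp}\psi_j$ we have $q\le U_{F_j}+Kr^{-2}\log R$. Now (2.3) and two applications of (2.1) give (4.1).

For the last assertion, note that $q\ge U_C-\eta/2$ on $B_R$. Let $\psi$ be a fixed cutoff, translated to be supported in $B(x_C,1)$ and equal to $1$ on $B(x_C,\frac12)$. Since $v_C\ge c/r$, Lemma 2(c) gives $\|\psi\varphi_C\|\ge\frac12$. By (2.2), $\mathcal E_C(\psi\varphi_C)\ge(\lambda_C-K)\|\psi\varphi_C\|^2$. ∎

Call $w\ge0$ *admissible* for an open set $D\subset B_R$ if $w\ge v_C$ for every small cluster $C$ with $B^C\cap D\neq\emptyset$. The next lemma is the key estimate.

**Lemma 9.** If $w$ is admissible for $D$, then for all nonempty Borel sets $J,J'$ and all $s\ge0$,
$$\|1_{J'}T^D_s1_J\|_{L^2\to L^2}\le\exp\Big\{s\Big(\frac{w^2}2+\eta\Big)-w\big(\operatorname{dist}(J,J')-2\sqrt R\big)\Big\}.$$

*Proof.* Let $I\subset[0,\infty)$ be the union, over small clusters, of the intervals $\{\operatorname{dist}(x,J):x\in B^C\}$. Its length is at most $2\sqrt R$. Define
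$$\psi(x)=w\cdot\operatorname{Leb}\big([0,\operatorname{dist}(x,J)]\setminus I\big).$$
This function is $w$-Lipschitz and constant on each $B^C$. It vanishes on $J$ and is at least $w(\operatorname{dist}(J,J')-2\sqrt R)$ on $J'$. In particular $|\nabla\psi|\le w\chi_0$.

By (4.1) and admissibility, every $f\in H^1_0(D)$ satisfies
$$\mathcal E_q(f)+\tfrac12\|f\nabla\psi\|^2\le\frac{w^2}2\Big(\sum_C\|\chi_Cf\|^2+\|\chi_0f\|^2\Big)+\eta\|f\|^2=\Big(\frac{w^2}2+\eta\Big)\|f\|^2 .$$
For $f\in L^2(D)$ and $f_s=T_s^Df$, identity (2.2) therefore gives
$$\frac12\frac{\mathrm d}{\mathrm ds}\|e^\psi f_s\|^2=\mathcal E_q(f_s,e^{2\psi}f_s)\le\Big(\frac{w^2}2+\eta\Big)\|e^\psi f_s\|^2 .$$
Integrate this inequality with $f$ supported in $J$. ∎

To apply Lemma 9 to hitting events, we discretise time. Let $1\le t\le R$ and $\delta=t/(2\lceil tR^{10}\rceil)$. *Grid times* are the multiples of $\delta$ in $[0,t]$; they include $t/2$ and $t$. Let $\mathcal G$ be the event that $W$ oscillates by at most $1/R$ on each grid interval.

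We have $\mathbb P_0(\mathcal G^c)\le KR^{11}e^{-cR^8}$. By Cauchy–Schwarz and Lemma 7,
$$Z_t(\mathcal G^c\cap\{\tau_R>t\})\le e^{-R}.\tag{4.2}$$

Let $f_0$ be the density of the measure $Z_\delta(\sup_{s\le\delta}|W_s|\le1/R,\ W_\delta\in\cdot)$. It is supported in $B_1$. Since $q$ is bounded near $0$, $f_0$ is at most twice the Gaussian density at time $\delta$. Hence $\|f_0\|\le R^K$.

Let $0=s_0<s_1\le\dots\le s_m=t$ be grid times, and let $J_0=\{0\}$. Let $E$ be the event that $W_{s_j}\in J_j$ and $W[s_{j-1},s_j]\subset D_j$ for $1\le j\le m$. If each $w_j$ is admissible for $D_j$, then
$$Z_t(\mathcal G\cap E)\le R^Ke^{t\eta}\prod_{j=1}^m\exp\Big\{(s_j-s_{j-1})\frac{w_j^2}2-w_j\big(\operatorname{dist}(J_{j-1},J_j)-3\sqrt R\big)\Big\}.\tag{4.3}$$
To see this, start from $f_0$ at time $\delta$. Apply the Markov property and Lemma 9 on each interval, and finish with $\|\cdot\|_1\le|B_R|^{1/2}\|\cdot\|$.

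## 5. Proofs of Theorems 1–3

Write $\ell=\log t$ and $\varepsilon=\varepsilon_t$. From now on, $R=R(t)$ is the power of $2$ in $[L_t\ell^3,2L_t\ell^3)$. Statements hold a.s. for all large $t$, and error terms are uniform in the clusters and grid times involved.

By Lemma 6(3), every small cluster has $v_C\le u_t\ell^3$. Moreover,
$$t\eta+u_t\ell^3\sqrt R+\log R\le a_tL_t^{-\kappa}\ell^K=o(\varepsilon a_t).\tag{5.1}$$
So if $m\le3$ and $w_j\le2u_t\ell^3$, the error terms in (4.3) contribute only a factor $e^{o(\varepsilon a_t)}$.

**Step 1: paths that leave $B_R$.** Let $R'\ge R$ be a power of $2$, and put $w'=(R')^{1/k}\log R'$. Uniformly in $R'$,
$$tw'/R'=(L_t/R')^{1-1/k}\log R'\le\tfrac16 .\tag{5.2}$$
Apply Section 4 at scale $R'$, where $w'$ is admissible for $B_{R'}$. On $\mathcal G\cap\{\tau_{R'/2}\le t\}$, some positive grid time $s$ satisfies $|W_s|\ge R'/2-1$. Summing (4.3) over $s$ and using (4.2),
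$$Z_t(\tau_{R'/2}\le t<\tau_{R'})\le e^{-R'}+(R')^Ke^{t(w')^2-w'R'/3}\le2e^{-R'} .$$
Sum over $R'\ge2R$, and use (4.2) at scale $R$. This gives
$$Z_t(\mathcal G^c\cup\{\tau_R\le t\})\le1.\tag{5.3}$$

**Step 2: the nearly optimal clusters.** Proposition 5 gives $M_t\ge2a_t/\ell$. We claim that every $C\in\mathcal O_t$ is small and satisfies
$$u_t/\ell\le v_C\le u_t\ell^3,\qquad |x_C|<tv_C/2,\qquad |x_C|\le R/2,\qquad \eta\le\varepsilon\lambda_C.\tag{5.4}$$

The lower bound on $v_C$ and the bound $|x_C|<tv_C/2$ follow from (3.3). If $R'/2<|x_C|\le R'$ for a power of two $R'\ge R$, then Lemma 6(3) and (5.2) give $tv_C\le R'/6$, a contradiction. Next, $\operatorname{diam}C\le K\ell/u_t\le r$ by Lemma 2(a), so $C$ is small. The last inequality in (5.4) follows from the explicit bound in (5.1).

**Step 3: lower bound.** Let $C=C_t$, $B=B(x_C,1)$ and $s=|x_C|/v_C<t/2$. A Brownian bridge of duration $s$ from $0$ to a point of $B$ stays in $B_R$ with probability at least $\frac12$, because $R\gg\sqrt t$. Also $q\ge-\eta$ on $B_R$. Hence
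$$Z_t\ge\tfrac12(2\pi t)^{-d/2}\exp\Big\{-t\eta-\frac{(|x_C|+1)^2}{2s}\Big\}\,\langle1,T^B_{t-s}1\rangle .$$

Let $\phi\ge0$ be the unit principal eigenfunction in $B$. By Lemma 8,
$$\langle1,T_{t-s}^B1\rangle\ge e^{(t-s)(\lambda_C-\eta)}\|\phi\|_1^2 .$$
The principal eigenvalue is positive, so Lemma 7 gives $\|\nabla\phi\|^2\le4R^5$. Nash's inequality then gives $\|\phi\|_1\ge R^{-K}$. Finally, $(t-s)\lambda_C-|x_C|^2/(2s)=\Psi_t(C)$. By (5.1),
$$\log Z_t\ge M_t-o(\varepsilon a_t).\tag{5.5}$$

**Step 4: upper bound.** Order the small clusters by $v_C$, breaking ties arbitrarily. Put
$$D_C=B_R\setminus\bigcup_{C'\succ C}B^{C'},\qquad E_C=\mathcal G\cap\{W[0,t]\subset D_C,\ W[0,t]\cap B^C\neq\emptyset\}.$$
Let $E_\emptyset$ be the part of $\mathcal G\cap\{\tau_R>t\}$ on which no $B^C$ is visited. Together with the $E_C$, it partitions $\mathcal G\cap\{\tau_R>t\}$. Using (4.3) with $w=0$ gives $Z_t(E_\emptyset)\le e^{o(\varepsilon a_t)}$.

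On $E_C$, let $\sigma$ be the last grid time strictly before the first visit to $B^C$. Then
$$\sigma>0,\qquad |W_\sigma-x_C|\le2,\qquad W[0,\sigma]\subset D_C\setminus B^C .\tag{5.6}$$
The speed $v_C$ is admissible for $D_C$. Summing (4.3) over the possible values of $\sigma$ gives
$$Z_t(E_C)\le\exp\{\Psi_t(C)+o(\varepsilon a_t)\}.\tag{5.7}$$

There are at most $\sqrt R$ small clusters. With (5.3) and (5.5), this proves the expansion in Theorem 1. For finiteness at all times, apply the result to $|V|$, whose partition function is nondecreasing in $t$. Theorem 1 is proved.

**Theorems 2 and 3.** Theorem 2 follows from Theorem 1 and Proposition 4.

For Theorem 3, use the notation of Proposition 5. We have $\log Z_t/M_t=1+o(\varepsilon\ell)$, and $Y(\log t)<2\log\log t$ eventually. Hence
$$A(a_t/\log Z_t)^\alpha-Y(\log t)\to0\qquad\text{a.s.}$$
Apply Proposition 5 to $\max(g-1,1)$ in the convergent case, and to $g+1$ in the divergent case. These changes do not affect convergence of the integral. The value of the lower limit follows by taking $g(t)=(1\pm\epsilon)\log\log t$ for large $t$. ∎

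## 6. Proof of Theorem 4

Part (d) was proved in Proposition 4.

### 6.1 Separation of clusters, and part (a)

**Lemma 10.** Theorem 4(a) holds. Moreover, there is a constant $b>0$ such that, a.s. for all large $t$, any two distinct small clusters with $v_C,v_{C'}\ge u_t/(2\ell)$ satisfy
$$|v_C-v_{C'}|\ge\ell^{-b}\max(v_C,v_{C'}),\qquad|x_C-x_{C'}|\ge\ell^{-b}L_t .$$

*Proof.* Let $T$ be a power of $2$, let $\Lambda=\log T$, and let $t\in[T,2T]$. For each such $t$, the clusters in question, including those of $\mathcal O_t$, are pairwise disjoint by Lemma 6. They lie in the set
$$\mathcal B=\{|x_C|\le L_T\Lambda^4,\ \ u_T\Lambda^{-2}\le v_C\le u_T\Lambda^4\}.$$

In the variables $(x/L_T,v/u_T)$, the measure (3.1) keeps its form, and its density on $\mathcal B$ is at most $\Lambda^K$. Consider pairs of disjoint clusters in $\mathcal B$ with $|v_C-v_{C'}|\le u_T\Lambda^{-b'}$ or $|x_C-x_{C'}|\le L_T\Lambda^{-b'}$. Their expected number is at most $\Lambda^{K-b'}$. For large $b'$ this is summable over $T$. The separation bounds follow with $b=b'+5$.

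For part (a), take a net in $[T,2T]$ with mesh at most $\varepsilon_TT$ and $O(1/\varepsilon_T)$ points. On $\mathcal B$ we have $\partial_t\Psi_t\le u_T^2\Lambda^8$. Suppose that $\#\mathcal O_t\ge3$ for some $t\in[T,2T]$. Then at some net point $t'$, three disjoint clusters have values of $\Psi_{t'}$ that exceed $a_T/\Lambda^2$ and lie within $\varepsilon_Ta_T\Lambda^9$ of each other.

By (3.2), the expected number of such triples is at most $\Lambda^K\varepsilon_T^2$ for each $t'$. The sum over the net is at most $\Lambda^K\varepsilon_T$, which is summable over $T$. So $\#\mathcal O_t\le2$ eventually.

At a fixed time $t$, the expected number of the corresponding pairs is at most $\ell^K\varepsilon_t\to0$. Hence $\mathbf P(\#\mathcal O_t=1)\to1$. ∎

### 6.2 The trajectory: part (b)

By (5.3), (5.5) and Step 4,
$$Q_t\Big(\bigcup_{C\in\mathcal O_t}E_C\Big)\to1 .$$
Fix $C\in\mathcal O_t$, and abbreviate $x=x_C$, $v=v_C$, $\lambda=\lambda_C$. Lemma 10 and (5.4) give
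$$v_{C'}\le(1-\ell^{-b})v\qquad\text{for every small }C'\prec C.\tag{6.1}$$
In particular, both speeds $v(1\pm\sqrt\varepsilon)$ are admissible for $D_C\setminus B^C$.

Cover $B_R$ by $O(R^d)$ unit balls $B(z,1)$. For positive grid times $s,s'$, consider the event
$$E=E_C\cap\{\sigma=s',\ W_s\in B(z,1)\}.$$
There are at most $R^K$ such events.

If $s\ge s'$, apply (4.3) with speed $v$ on $[0,s']$, $[s',s]$ and $[s,t]$. This gives
$$\log Z_t(E)\le\Psi_t(C)-v|z-x|+o(\varepsilon a_t).\tag{6.2}$$

If $s\le s'$, then by (5.6) we may use $w=v(1\pm\sqrt\varepsilon)$ on $[0,s]$. Choose the sign to be that of $|z|-sv$. Then
$$\frac{sw^2}2-w|z|=\frac{sv^2}2-v|z|-\sqrt\varepsilon\,v\,\big||z|-sv\big|+\frac{s\varepsilon v^2}2 .$$
Use speed $v$ on $[s,s']$ and $[s',t]$. Define
$$\mathcal D(s,z)=\big(|z|+|z-x|-|x|\big)+\big||z|-sv\big| .$$
We obtain
$$\log Z_t(E)\le\Psi_t(C)-\sqrt\varepsilon\,v\,\mathcal D(s,z)+\varepsilon a_t\ell^6 .\tag{6.3}$$

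Put $\zeta=\varepsilon^{1/3}L_t$. Then $\sqrt\varepsilon\,v\zeta\ge\varepsilon^{5/6}a_t/\ell\gg\varepsilon a_t\ell^6$. Compare (6.2) and (6.3) with (5.5). On $E_C$, outside an event of $Q_t$-probability $o(1)$, all grid times satisfy
$$\mathcal D(s,W_s)\le\zeta\quad(s\le\sigma),\qquad|W_s-x|\le\zeta\quad(s\ge\sigma).$$

Taking $s=\sigma$ gives $\big||x|-\sigma v\big|\le\zeta+2$. Hence $|W_s-\Gamma_C(s)|\le2\zeta+2$ for grid times $s\ge\sigma$.

For a grid time $s\le\sigma$, write $z=W_s$ and $z'=x\min(1,|z|/|x|)$. Then $|z'-\Gamma_C(s)|\le\big||z|-sv\big|\le\zeta$. If $|z|\ge|x|$, then $|z-z'|=|z-x|\le\zeta$. If $|z|<|x|$, the law of cosines gives
$$|z-z'|^2\le|z-x|^2-(|x|-|z|)^2\le2|x|\zeta\le R\zeta .$$

Using $\mathcal G$ between grid times, we conclude that
$$\sup_{s\le t}|W_s-\Gamma_C(s)|\le2\zeta+\sqrt{R\zeta}+4=o(\varepsilon^{1/7}L_t).$$
This proves (b).

### 6.3 The endpoint: part (c)

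We keep the notation above, and put $\gamma=\ell^{-b}\lambda$ and $\varphi=\varphi_C$.

**The principal eigenfunction in $D_C$.** By (4.1), (6.1) and Lemma 2(b),
$$\mathcal E_q(f)\le(\lambda-\gamma+\eta)\|f\|^2+\gamma\langle f,\chi_C\varphi\rangle^2\qquad(f\in H_0^1(D_C)).\tag{6.4}$$
Let $\lambda_1\ge\lambda_2$ be the top two Dirichlet eigenvalues in $D_C$. Lemma 8 and the min–max principle give
$$\lambda_1\ge\lambda-\eta,\qquad\lambda_2\le\lambda-\gamma+\eta .$$
Since $\eta/\gamma\le\varepsilon\ell^b\to0$, the eigenvalue $\lambda_1$ is simple. Let $\phi\ge0$ be its unit eigenfunction. Inserting $\phi$ in (6.4) gives $\langle\phi,\varphi\rangle\ge1-2\eta/\gamma$. Thus $\|\phi-\varphi\|^2\le4\eta/\gamma$.

Let $\rho=(2/\gamma)^{1/2}=2\ell^{b/2}/v$. By Lemma 2(c), $\|\varphi1_{B(x,\rho)^c}\|^2\le\frac14$. So for $f$ vanishing on $B(x,\rho)$, (6.4) gives $\mathcal E_q(f)\le(\lambda_1-\rho^{-2})\|f\|^2$.

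Lemmas 1 and 2(c) now yield $\|e^{|\cdot-x|/\rho}(\phi-\varphi)\|\le K$. By two applications of Cauchy–Schwarz,
$$\|\phi-\varphi\|_1\le K\rho^{d/2}\big\|e^{|\cdot-x|/(2\rho)}(\phi-\varphi)\big\|\le K\rho^{d/2}\|\phi-\varphi\|^{1/2}=o(v^{-d/2}).$$
Since $\|\varphi\|_1\ge cv^{-d/2}$, it follows that
$$\Big\|\frac\phi{\|\phi\|_1}-\frac\varphi{\|\varphi\|_1}\Big\|_1\to0.\tag{6.5}$$

**Relaxation during $[t/2,t]$.** Let $J=B(x,\varepsilon^{1/7}L_t)$ and
$$\tilde E_C=\Big\{\sup_{s\le\delta}|W_s|\le1/R,\ \ W[0,t]\subset D_C,\ \ W_{t/2}\in J\Big\}.$$
By (5.4), $\Gamma_C(t/2)=x$. Section 6.2 therefore shows that $Q_t(\bigcup_{C\in\mathcal O_t}\tilde E_C)\to1$. These events are disjoint by Lemma 10.

The measure $Z_t(\tilde E_C\cap\{W_t\in\cdot\})$ has density $T_{t/2}^{D_C}f_1$, where $f_1=1_JT^{D_C}_{t/2-\delta}f_0\ge0$. By Lemma 9,
$$\|f_1\|\le\exp\{t\lambda/2-v|x|+\varepsilon^{1/8}a_t\}.$$
The spectral theorem gives
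$$\big\|T^{D_C}_{t/2}f_1-e^{t\lambda_1/2}\langle f_1,\phi\rangle\phi\big\|_1\le|B_R|^{1/2}e^{t\lambda_2/2}\|f_1\|\le\exp\{\Psi_t(C)-t\gamma/2+2\varepsilon^{1/8}a_t\}.$$
Since $t\gamma\ge\frac12a_t\ell^{-b-2}$, the right side is $o(Z_t)$ by (5.5).

Together with (6.5), this shows that
$$\big\|Q_t(\tilde E_C\cap\{W_t\in\cdot\})-Q_t(\tilde E_C)\,\pi_C\big\|_{TV}\to0 .$$
Sum over the at most two clusters of $\mathcal O_t$, and take $m_t(C)$ proportional to $Q_t(\tilde E_C)$. This proves the first assertion of (c).

**One cluster does not suffice.** Suppose that $Q_t(W_t\in B(x_{C_t},1))>\frac12$ for all $t\ge t_0$, where we may take $t_0$ large.

If the balls for two times $t<t'$ meet, then $C_{t'}$ is small at scale $R(t)$ by (5.4) and Lemma 2(a). Hence $C_{t'}=C_t$ by Lemma 6. So distinct maximisers have disjoint balls.

For each such ball $B$, the function $t\mapsto Q_t(W_t\in B)$ is continuous, by dominated convergence with $|V|$. The sets $\{t\ge t_0:Q_t(W_t\in B)>\frac12\}$ are therefore relatively open and disjoint, and they cover $[t_0,\infty)$. By connectedness, $C_t$ is constant. This contradicts $v_{C_t}\to\infty$. ∎
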